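\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{An improvement of Lieb's ionization bound for bosonic molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In 1984, Lieb proved that $K$ fixed nuclei of total charge $Z$ bind fewer than $2Z+K$ electrons. For bosonic electrons, whose excess charge really is of order $Z$, the coefficient $2$ has since been lowered for atoms, but not for general molecules.

We show that the maximal number of bound bosonic electrons satisfies
\[
 N_c\le \tfrac32 Z+CK
\]
with a universal constant $C$, whatever the number, charges and positions of the nuclei. This follows from two results. The maximal electron number $N_\HH$ of any molecule in Hartree theory is at most $1.494\,Z$, and $|N_c-N_\HH|\le CK^{1/6}Z^{5/6}+K$.
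\end{abstract}

\section{Introduction}

\subsection{The maximal ionization of molecules}
How many electrons a given system of nuclei can bind is one of the classical questions about Coulomb systems; see \cite[Ch.~12]{LS} and the survey \cite{NamSurvey}. For nuclei of charges $Z_1,\dots,Z_K>0$ at distinct points $R_1,\dots,R_K\in\R^3$, we write
\[
 r_j(x)=|x-R_j|,\qquad V=\sum_{j=1}^K\frac{Z_j}{r_j},\qquad Z=\sum_{j=1}^KZ_j,
\]
and consider
\begin{equation}\label{eq:HN}
 H_N=\sum_{i=1}^N\bigl(-\Delta_i-V(x_i)\bigr)+\sum_{i<k}\frac1{|x_i-x_k|}.
\end{equation}
Let $E_N$ be the bottom of its spectrum, and let $N_c$ be the largest $N$ for which $E_N$ is an eigenvalue. Lieb \cite{Lieb84} proved that
\begin{equation}\label{eq:Lieb}
 N_c<2Z+K,
\end{equation}
regardless of the positions of the nuclei and of the statistics of the particles.

For fermions the coefficient $2$ is far from the truth. Large atoms are asymptotically neutral \cite{LSST}, and the recent preprint \cite{OpenAI} proves that $E_N<E_{N-1}$ implies $N\le Z+CK$.

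\subsection{Bosons and the Hartree model}
These improvements depend on the Pauli principle. From now on, $H_N$ acts on symmetric functions in $L^2(\R^{3N})$. The relevant effective model is then the Hartree functional
\begin{equation}\label{eq:Hartree}
 \mathcal E(\psi)=\int\Bigl(|\nabla\psi|^2-V\psi^2+\tfrac12U_{\psi^2}\psi^2\Bigr),
 \qquad U_f:=f*|\cdot|^{-1}.
\end{equation}
It has a unique positive minimizer $\psi_\HH\in H^1(\R^3)$. The mass $N_\HH=\int\psi_\HH^2$ is the largest electron number that can be bound in this model, and $Z<N_\HH<2Z$, see \cite{BBL,Lieb81,Lieb84}.

For an atom, scaling gives $N_\HH=t_cZ$, and numerically $t_c\approx1.21$ \cite{Baumgartner}. Benguria and Lieb \cite{BL83} and Solovej \cite{Solovej} proved that $N_c/Z\to t_c$ as $Z\to\infty$. Ionization energies of bosonic atoms and molecules in this limit were studied by Bach \cite{Bach}. Thus the best coefficient $c$ in a bound $N_c\le cZ+CK$ lies in $[t_c,2]$. The question is whether it is smaller than $2$.

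\subsection{Previous work on coefficients below two}
For atoms, \eqref{eq:Lieb} is proved by multiplying the Schr\"odinger equation by $|x|$, an idea going back to Benguria. Nam \cite{Nam} used $|x|^2$ instead and obtained the coefficient $1.22$ for fermionic atoms. Hundertmark, Pattakos and Schulz \cite{HPS} reached $1.1185$ with higher powers.

Such weights cause an error in the kinetic energy, which for bosons is of leading order. Benguria and Tubino \cite{BT} controlled it by the virial theorem and proved $t_c\le1.5211$. (Their argument gives $1.509$ when combined with the constants of \cite{HPS}.) Building on this, Benguria and Gonz\'alez-Brantes \cite{BG} improved \eqref{eq:Lieb} for bosonic atoms with $Z\ge12$.

These arguments use a single centre and a single length scale. A molecule has neither, and its virial identity contains the unknown forces on the nuclei. An extension of Nam's bound to fermionic molecules is stated in the preprint \cite{Goto}, but the coefficient given there for bosons is still $2$. To our knowledge, no smaller coefficient has been available for general bosonic molecules, even in Hartree theory.

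\subsection{Statement of the main results and plan of the article}
Throughout, $C$ denotes universal constants. In particular, they do not depend on $K$, the $Z_j$ or the $R_j$.

\begin{theorem}\label{thm:main}
Every bosonic molecule satisfies $N_c\le\frac32Z+CK$.
\end{theorem}

The first ingredient is the corresponding bound in Hartree theory. It holds for all subsolutions.

\begin{theorem}\label{thm:hartree}
Let $0\le\psi\in H^1(\R^3)$ satisfy $-\Delta\psi\le(V-U_{\psi^2})\psi$ in the weak sense. Then
\[
 \int\psi^2\le1.494\,Z.
\]
In particular, $N_\HH\le1.494\,Z$.
\end{theorem}

Even for $K=1$, this is below the analytic bounds quoted above. The second ingredient says that Hartree theory gives the maximal ionization to leading order whenever the \emph{average} nuclear charge $Z/K$ is large.

\begin{theorem}\label{thm:comparison}
Every bosonic molecule satisfies $|N_c-N_\HH|\le CK^{1/6}Z^{5/6}+K$.
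\end{theorem}

We do not determine the optimal coefficient, which now lies in $[t_c,1.494]$. Nor do we evaluate $C$, so Theorem~\ref{thm:main} improves on \eqref{eq:Lieb} once $Z/K$ exceeds a universal constant.

Theorem~\ref{thm:hartree} is proved in Section~\ref{sec:hartree}. We test the equation with a weight
\[
 w=\Bigl(1+\sum_{j=1}^K\mu_j\max(r_j,\ell_j)^{-4/3}\Bigr)^{-1}.
\]
The lengths $\ell_j$ are adapted to the nuclear charge near $R_j$, and this choice replaces the virial theorem. The parameters $\mu_j$ distribute the electrons among the nuclei. We choose them so that each nucleus receives a mass proportional to its charge.

In Section~\ref{sec:manybody} we compare the many-body ground state with $\psi_\HH$. A plain comparison of energies would be dominated by the heaviest cluster of nuclei. We therefore use a weighted comparison, in which every cluster counts in proportion to its charge. Theorems~\ref{thm:comparison} and~\ref{thm:main} are proved at the end of that section.

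\section{Preliminaries}
We use Newton's theorem freely: the mean of $|\cdot-y|^{-1}$ over the sphere $\partial B(x,s)$ equals $1/\max(|x-y|,s)$. The following facts about \eqref{eq:HN} and \eqref{eq:Hartree} are well known.

\begin{lemma}\label{lem:manybody}
The number $E_N$ is also the bottom of the spectrum of $H_N$ on all of $L^2(\R^{3N})$. Moreover, $E_N\le E_{N-1}$, where $E_0=0$. If the inequality is strict, then $E_N$ is an eigenvalue.
\end{lemma}
\begin{proof}
The first assertion is \cite[Cor.~3.1]{LS}. The others follow from the HVZ theorem; see \cite[Sec.~1 and~3]{NamSurvey}.
\end{proof}

\begin{lemma}\label{lem:hartree}
Put $\rho_\HH=\psi_\HH^2$, $U_\HH=U_{\rho_\HH}$ and $\phi=V-U_\HH$. Then $\psi_\HH\in H^2(\R^3)$ and $-\Delta\psi_\HH=\phi\psi_\HH$. Moreover, $-\Delta-\phi\ge0$ as a form on $H^1(\R^3)$.
\end{lemma}
\begin{proof}
For the minimizer and its equation, see \cite{BBL} and \cite[Sec.~VII]{Lieb81}, with the Thomas--Fermi term set to zero. Hardy's inequality gives $\phi\psi_\HH\in L^2$. Finally, a positive eigenfunction is a ground state.
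\end{proof}

We also need a local maximum estimate.

\begin{lemma}\label{lem:local}
Let $B=B(x,s)\subset\R^3$. Suppose that $0\le u\in H^1(B)$ satisfies $-\Delta u\le Wu$ weakly, where $s^{1/2}\|W\|_{L^2(B)}\le A$. Then
\[
 \sup_{B(x,s/2)}u^2\le C(A)\,s^{-3}\int_Bu^2 .
\]
\end{lemma}
\begin{proof}
After rescaling, this is \cite[Thm.~4.1]{HanLin} with $q=2>3/2$.
\end{proof}

Our lower bounds for the kinetic energy come from completing a square.

\begin{lemma}\label{lem:field}
Let $a>0$. Let $X$ be a bounded vector field whose distributional divergence is a function bounded in modulus by a multiple of $1+V$. Then
\[
 a\int|\nabla u|^2\ge\int\bigl(\dv X-a^{-1}|X|^2\bigr)u^2\qquad\text{for all real }u\in H^1(\R^3).
\]
\end{lemma}
\begin{proof}
For $u\in C_c^\infty$, apply Young's inequality to $\int u^2\dv X=-2\int uX\cdot\nabla u$. The general case follows by density.
\end{proof}

\section{The Hartree equation}\label{sec:hartree}

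\subsection{The repulsion around one centre}
We begin with a version, for truncated powers, of an inequality from \cite[Sec.~4]{HPS}. As there, the proof reduces to radial densities.

\begin{lemma}\label{lem:repulsion}
Let $\ell>0$ and $s(x)=\max(|x|,\ell)$. If $f\ge0$ and $s^{4/3}f\in L^1\cap L^3$, then
\[
 \int s^{4/3}f\,U_f\ge\beta\int f\int s^{1/3}f,\qquad \beta:=0.703 .
\]
\end{lemma}
\begin{proof}
Put $h=s^{4/3}$ and write $f=f_0+f_1$, where $f_0$ is the spherical mean of $f$. Then $U_{f_0}$ is radial, whereas $f_1$ and $u:=U_{f_1}$ have mean zero on spheres about the origin. Hence
\[
 \int hfU_f=\int hf_0U_{f_0}+\int hf_1u .
\]
We have $u\in L^6\cap L^\infty$, $\nabla u\in L^2$ and $-\Delta u=4\pi f_1$. The radial Lipschitz function $h_n=\min(h,n)$ is constant outside a ball and satisfies $|\nabla h_n|\le\frac43h_n/|x|$. Since the first nonzero eigenvalue of the unit sphere is $2$,
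\[
 4\pi\int h_nf_1u=\int\Bigl(|\nabla(\sqrt{h_n}\,u)|^2-|\nabla\sqrt{h_n}|^2u^2\Bigr)
 \ge\Bigl(2-\frac49\Bigr)\int\frac{h_nu^2}{|x|^2}\ge0 .
\]
By dominated convergence, $\int hf_1u\ge0$.

For the radial part, we use that $1+z^4\ge\beta(1+z)$ on $[0,1]$. Indeed, the tangent at $z=0.56$ gives $z^4\ge0.702z-0.296$ for $z\ge0$, so the difference is at least $0.001(1-z)$. By homogeneity,
\[
 \frac{p^{4/3}+q^{4/3}}{\max(p,q)}\ge\beta\,(p^{1/3}+q^{1/3})\qquad\text{for }p,q>0 .
\]
Newton's theorem and $s(x)\ge|x|$ now yield
\[
 \int hf_0U_{f_0}\ge\frac12\iint\frac{h(x)+h(y)}{\max(s(x),s(y))}f_0(x)f_0(y)\,dx\,dy
 \ge\beta\int f\int s^{1/3}f.\qedhere
\]
\end{proof}

\subsection{Choice of the weight, part I: the lengths}
The size of a bosonic atom is inversely proportional to its charge. In a molecule, nearby nuclei have to be counted together. With $Z(A)=\sum_{R_k\in A}Z_k$ and $\overline B$ denoting closed balls, we define
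\begin{equation}\label{def:ell}
 \ell_j:=\min\Bigl\{\ell>0:\ \ell\,Z\bigl(\overline B(R_j,14\ell)\bigr)\ge\tfrac29\Bigr\},\qquad j=1,\dots,K.
\end{equation}
The minimum exists because $\ell\mapsto\ell Z(\overline B(R_j,14\ell))$ is increasing and right-continuous, with limits $0$ and $\infty$. This definition gives both an upper and a lower bound for the local charge.

\begin{lemma}\label{lem:lengths}
At every point of $\R^3$, and for every $j$,
\begin{equation}\label{eq:packing}
 \sum_{k:\,r_k<7\ell_k}Z_k\ell_k\le\frac29
\end{equation}
and
\begin{equation}\label{eq:covering}
 \frac1{20}\sum_{k=1}^K\frac{Z_k}{\max(r_k,7\ell_k)}\ge\frac1{90\,\ell_j(r_j+14\ell_j)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $I$ be the index set in \eqref{eq:packing}, which we may assume to be nonempty. Choose $m\in I$ with $\ell_m$ maximal. Then $|R_k-R_m|<14\ell_m$ for all $k\in I$. By minimality in \eqref{def:ell}, we have $\ell\sum_{k\in I}Z_k<\frac29$ for all $\ell<\ell_m$ close to $\ell_m$. This gives \eqref{eq:packing}.

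If $|R_k-R_j|\le14\ell_j$, then $\overline B(R_k,28\ell_j)\supset\overline B(R_j,14\ell_j)$, so $\ell_k\le2\ell_j$. For these $k$ we obtain $\max(r_k,7\ell_k)\le r_j+14\ell_j$. Their total charge is at least $2/(9\ell_j)$, and \eqref{eq:covering} follows.
\end{proof}

We divide the kinetic energy into two parts. One ninth controls the attraction close to all the nuclei at once.

\begin{lemma}\label{lem:wells}
For all real $u\in H^1(\R^3)$,
\[
 \frac19\int|\nabla u|^2\ge\sum_{k=1}^KZ_k\int\Bigl(\frac1{r_k}-\frac{21}{20\max(r_k,\ell_k)}+\frac1{20\max(r_k,7\ell_k)}\Bigr)u^2 .
\]
\end{lemma}
\begin{proof}
The bracket equals $\ell_k^{-1}c(r_k/\ell_k)$, where
\[
 c(t)\le\frac1t-1\ \text{ on }(0,1),\qquad c(t)=-\frac{7-t}{140\,t}\ \text{ on }[1,7],\qquad c(t)=0\ \text{ for }t\ge7 .
\]
Let $\chi(t)=\frac1{72}\int_t^7(y+1)(7-y)\,dy$. This function decreases from $\chi(1)=1$ to $\chi(7)=0$. Define the Lipschitz function
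\[
 G(t)=\begin{cases}\frac12-\frac t6-\frac{t^2}{12},&0\le t\le1,\\[3pt]
 \dfrac{\chi(t)}{2t(t+1)},&1\le t\le7,\\[6pt] 0,&t\ge7.\end{cases}
\]
We claim that
\begin{equation}\label{eq:riccati}
 G'+\frac2tG-2G^2\ge c\qquad\text{a.e. in }(0,\infty).
\end{equation}
On $(0,1)$, this follows from
\[
 G'+\frac2tG=\frac1t-\frac12-\frac t3,\qquad G^2=\frac14-\frac t6-\frac{t^2(8-4t-t^2)}{144}\le\frac14-\frac t6 .
\]
On $(1,7)$, the function $G_0=1/(2t(t+1))$ solves $G_0'+2G_0/t=2G_0^2$. So the left side of \eqref{eq:riccati} is
\[
 \chi'G_0+2(\chi-\chi^2)G_0^2\ge\chi'G_0=-\frac{7-t}{144\,t}\ge c(t).
\]

Now let $X=\sum_kZ_kG(r_k/\ell_k)\nabla r_k$. By the Cauchy--Schwarz inequality and \eqref{eq:packing},
\[
 9|X|^2\le2\sum_k\frac{Z_k}{\ell_k}\,G(r_k/\ell_k)^2 .
\]
Together with \eqref{eq:riccati}, this shows $\dv X-9|X|^2\ge\sum_kZ_k\ell_k^{-1}c(r_k/\ell_k)$. We conclude by Lemma~\ref{lem:field}.
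\end{proof}

The other eight ninths pay for the growth of the weight. The coefficient to be controlled exceeds Hardy's constant, but a weak Coulomb tail makes up for this.

\begin{lemma}\label{lem:hardy}
Let $\ell>0$ and $r=|x|$. For all real $u\in H^1(\R^3)\setminus\{0\}$,
\[
 \frac89\int|\nabla u|^2+\int\frac{u^2}{90\,\ell(r+14\ell)}>\frac49\int_{\{r>\ell\}}\frac{u^2}{r^2}.
\]
\end{lemma}
\begin{proof}
By scaling, we may take $\ell=1$. Put $r_*=e^{\pi/2}>4.8$ and
\[
 z(r)=\begin{cases}\frac12,&r\le1,\\[2pt]
 \frac12\tan\bigl(\frac\pi4-\frac12\log r\bigr),&1\le r\le r_*,\\[2pt]
 -\frac14\log(r/r_*),&r\ge r_*.\end{cases}
\]
The field $X=(\frac12-z(r))\,x/r^2$ is bounded and Lipschitz, and
\[
 r^2\bigl(\dv X-|X|^2\bigr)=\frac14-z^2-rz'=\begin{cases}0,&r<1,\\ \frac12,&1<r<r_*,\\ \frac12-z^2,&r>r_*.\end{cases}
\]
For $y=r/r_*\ge1$, we have $(\log y)^2/y\le4e^{-2}$ and $(\log y)^2/y^2\le e^{-2}$. Therefore
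\[
 \frac{80(r+14)z^2}{r^2}=\frac5{r_*}\frac{(\log y)^2}{y}+\frac{70}{r_*^2}\frac{(\log y)^2}{y^2}
 \le\Bigl(\frac{20}{4.8}+\frac{70}{4.8^2}\Bigr)e^{-2}<\frac{7.21}{7.38}<1 .
\]
Thus, almost everywhere,
\[
 \dv X-|X|^2>\frac{\one_{\{r>1\}}}{2r^2}-\frac1{80(r+14)} .
\]
Apply Lemma~\ref{lem:field} with $a=1$ and multiply by $\frac89$.
\end{proof}

To combine these estimates, we introduce
\[
 s_j=\max(r_j,\ell_j),\qquad k_j=s_j^{-4/3}\quad(1\le j\le K),\qquad k_0=1,
\]
and
\[
 W=\frac{21}{20}\sum_{j=1}^K\frac{Z_j}{s_j}-V .
\]

\begin{lemma}\label{lem:positive}
For every $j\in\{0,\dots,K\}$ and every real $b\in H^1(\R^3)\setminus\{0\}$,
\[
 \int\bigl(\nabla(k_jb)\cdot\nabla b+Wk_jb^2\bigr)>0 .
\]
\end{lemma}
\begin{proof}
With $u=\sqrt{k_j}\,b$, the integral equals
\[
 \int\Bigl(|\nabla u|^2+Wu^2-\tfrac14|\nabla\log k_j|^2u^2\Bigr).
\]
For $j\ge1$, we have $\frac14|\nabla\log k_j|^2=\frac49r_j^{-2}\one_{\{r_j>\ell_j\}}$. Lemma~\ref{lem:wells} and \eqref{eq:covering} give
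\[
 \int\Bigl(\frac19|\nabla u|^2+Wu^2\Bigr)\ge\int\frac{u^2}{90\,\ell_j(r_j+14\ell_j)} .
\]
The claim for $j\ge1$ follows from Lemma~\ref{lem:hardy}, centred at $R_j$. For $j=0$, the last display with $j=1$ suffices, since it holds for every $u$.
\end{proof}

\subsection{Choice of the weight, part II: matching the masses}
Lemma~\ref{lem:positive} can be summed over $j$ with arbitrary positive coefficients. We use this freedom to prescribe the mass assigned to each nucleus. Lieb \cite[App.~B]{Lieb84} adjusts the coefficients of his weight $(\sum_j\mu_j/r_j)^{-1}$ for a similar purpose. The lemma below is a matrix scaling statement of the type of \cite{Sinkhorn}, with the usual proof by convex minimization.

\begin{lemma}\label{lem:masses}
Let $0\le\rho\in L^1(\R^3)$, and let $N_0,\dots,N_K>0$ have sum $N=\int\rho$. Then there are $\mu_0=1$ and $\mu_1,\dots,\mu_K>0$ such that $w=\bigl(\sum_{j=0}^K\mu_jk_j\bigr)^{-1}$ satisfies
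\[
 \mu_j\int k_jw\rho=N_j\qquad\text{for }j=1,\dots,K.
\]
\end{lemma}
\begin{proof}
Since the $k_j$ are bounded,
\[
 F(a)=\int\rho\log\Bigl(1+\sum_{j=1}^Ke^{a_j}k_j\Bigr)-\sum_{j=1}^KN_ja_j
\]
is a finite, differentiable, convex function on $\R^K$. Put $a_0=0$. For $a\ne0$, dominated convergence gives
\[
 \lim_{t\to\infty}\frac{F(ta)}t=\sum_{j=0}^KN_j\Bigl(\max_{0\le i\le K}a_i-a_j\Bigr)>0 .
\]
Hence the closed convex set $\{F\le F(0)\}$ contains no ray from the origin and is compact. So $F$ has a minimizer $a$. The equation $\nabla F(a)=0$ is the assertion, with $\mu_j=e^{a_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hartree}]
Let $\rho=\psi^2$, and suppose that $N=\int\rho>1.494\,Z$. Apply Lemma~\ref{lem:masses} with $N_j=1.494\,Z_j$ for $j\ge1$ and $N_0=N-1.494\,Z$. The weight $w$ is Lipschitz and lies between two positive constants. Thus $b=w\psi$ is an admissible test function, and
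\begin{equation}\label{eq:tested}
 \int\nabla\psi\cdot\nabla b+\int w\rho\,(U_\rho-V)\le0 .
\end{equation}
With $f_j=k_jw\rho$, we have $\rho=\sum_{j=0}^K\mu_jf_j$, and $w\rho=s_j^{4/3}f_j$ for $j\ge1$. We drop the term $j=0$ and apply Lemma~\ref{lem:repulsion} around each $R_j$. Since $1.494\,\beta>\frac{21}{20}$, this gives
\[
 \int w\rho\,U_\rho\ge\sum_{j=1}^K\mu_j\int s_j^{4/3}f_jU_{f_j}
 \ge\beta\sum_{j=1}^KN_j\int\frac{w\rho}{s_j}\ge\int w\rho\,(W+V).
\]
Finally, $\psi=\sum_j\mu_jk_jb$ and $w\rho=\sum_j\mu_jk_jb^2$. So \eqref{eq:tested} implies
\[
 \sum_{j=0}^K\mu_j\int\bigl(\nabla(k_jb)\cdot\nabla b+Wk_jb^2\bigr)\le0,
\]
which contradicts Lemma~\ref{lem:positive}.
\end{proof}

\section{The many-body problem: comparison with Hartree theory}\label{sec:manybody}
In the lemmas of this section we assume that
\[
 \Lambda:=(Z/K)^{1/3}\ge2 .
\]
We write $d=\min_jr_j$ for the distance to the nuclei.

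\subsection{A slowly varying weight}
We need a version of Lieb's weight $1/V$ that is almost constant where the electrons are concentrated. Put $Z_j'=Z_j+\Lambda^3$, so that $\sum_jZ_j'=2Z$, and let
\[
 S(x,s)=\sum_{j=1}^K\frac{Z_j'}{r_j(x)+s}\qquad\text{for }s>0 .
\]
As functions of $s$, $S$ is decreasing, $sS$ is nondecreasing, and $s^2S$ increases from $0$ to $\infty$. In the spirit of the critical radius of \cite{Shen}, we define $L(x)>0$ by
\[
 L(x)^2S(x,L(x))=\Lambda .
\]
With $L_j=L(R_j)$, our weight is
\[
 g=\frac1T,\qquad T=\sum_{j=1}^K\frac{Z_j'}{r_j+L_j}.
\]

\begin{lemma}\label{lem:weight}
We have $S(x,L(x))\le2T(x)$ for all $x$. Moreover, almost everywhere,
\[
 |\nabla g|\le\Lambda^{-3},\qquad|\nabla\sqrt g|^2\le2\Lambda^{-1}.
\]
\end{lemma}
\begin{proof}
Let $\delta=|x-y|$ and $L=L(x)$. Since $(1+\delta/L)^2\ge1+2\delta/(r_j(x)+L)$,
\[
 \frac{(L+\delta)^2}{r_j(y)+L+\delta}\ge\frac{(L+\delta)^2}{r_j(x)+L+2\delta}\ge\frac{L^2}{r_j(x)+L}.
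\]
Hence $L(y)\le L(x)+\delta$, that is, $L$ is $1$-Lipschitz. It follows that $r_j+L_j$ and $r_j+L$ differ by a factor of at most $2$. In particular,
\[
 \frac\Lambda{L^2}=S(\cdot,L)\le2T,\qquad\frac1{r_j+L_j}\le\min\Bigl(\frac2L,\frac T{\Lambda^3}\Bigr),
\]
where we also used $Z_j'\ge\Lambda^3$. Thus $|\nabla T|\le T\min(2/L,T/\Lambda^3)$. Insert this into $|\nabla g|=|\nabla T|/T^2$ and $|\nabla\sqrt g|^2=|\nabla T|^2/(4T^3)$.
\end{proof}

Because $T$ is superharmonic, the weighted Coulomb energy
\[
 Q(\nu,\nu')=\int g\,\nu\,U_{\nu'}
\]
controls the total charge, even for densities that change sign. The computation is the one used for the kinetic energy in \cite{Lieb84}, except that we keep the term at infinity.

\begin{lemma}\label{lem:charge}
Let $\nu\in L^1\cap L^\infty$ be real, with $Q(|\nu|,|\nu|)<\infty$. Then
\[
 Q(\nu,\nu)\ge\frac1{4Z}\Bigl(\int\nu\Bigr)^2 .
\]
\end{lemma}
\begin{proof}
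By dominated convergence, we may assume that $\nu$ has compact support. Put $q=\int\nu$, $u=U_\nu$ and $a=gu$. Then
\[
 \nabla a\cdot\nabla u=T|\nabla a|^2+\tfrac12\nabla(a^2)\cdot\nabla T,\qquad
 \Delta T=-\sum_j\frac{2Z_j'L_j}{r_j(r_j+L_j)^3}\le0 .
\]
Integrating by parts twice on a large ball $B_R=B(0,R)$, we obtain
\[
 4\pi Q(\nu,\nu)=\int_{B_R}\nabla a\cdot\nabla u-\int_{\partial B_R}a\,\partial_ru
 \ge\int_{\partial B_R}\Bigl(\tfrac12a^2\partial_rT-a\,\partial_ru\Bigr).
\]
As $|x|\to\infty$, we have $a\to q/(2Z)$, $|x|^2\partial_rT\to-2Z$ and $|x|^2\partial_ru\to-q$. So the right side tends to $4\pi q^2/(4Z)$.
\end{proof}

\subsection{\textit{A priori} estimates for the Hartree density}
The next two bounds are obtained by the subharmonicity arguments of Benguria and Lieb \cite{BL85}.

\begin{lemma}\label{lem:BL}
Away from the nuclei, $U_\HH\le2V$ and $\phi\le\pi^2/d^2$.
\end{lemma}
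\begin{proof}
Away from the nuclei, $\Delta\phi=4\pi\psi_\HH^2$ and $\Delta\psi_\HH=-\phi\psi_\HH$. So the vector $p=(\phi,\sqrt{4\pi}\,\psi_\HH)$ satisfies $p\cdot\Delta p=0$, and $|p|-V$ is subharmonic there. The functions $U_\HH$ and $\psi_\HH$ are bounded and vanish at infinity, and hence so does $|p|-V$. Its isolated singularities are therefore removable, and the maximum principle gives $|p|\le V$. In particular, $U_\HH=V-\phi\le2V$.

Next, let $v$ be the normalized first Dirichlet eigenfunction of $B(x,d(x))$. It is radial about $x$, and $\phi$ is subharmonic in this ball. By Lemma~\ref{lem:hartree},
\[
 \phi(x)\le\int\phi v^2\le\int|\nabla v|^2=\frac{\pi^2}{d(x)^2}.\qedhere
\]
\end{proof}

We convert them into bounds in terms of the weight.

\begin{lemma}\label{lem:apriori}
On $\R^3$, we have $gU_\HH\le C\Lambda$ and $\rho_\HH\le C(\Lambda g)^{-3}$.
\end{lemma}
\begin{proof}
Fix $x$, evaluate $L$, $d$ and $g$ at $x$, and put $s=\max(L/\Lambda,d/2)$. We first check that Lemma~\ref{lem:local} applies to $\psi_\HH$ on $B(x,s)$ with a universal constant $A$.

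If $s=d/2$, then $\phi\le\pi^2/s^2$ on this ball by Lemma~\ref{lem:BL}, which suffices. If $s=L/\Lambda$, we use $\phi\le V$. Since $\|1/r_j\|_{L^2(B(x,s))}\le Cs^{3/2}/(r_j(x)+s)$,
\[
 s^{1/2}\|V\|_{L^2(B(x,s))}\le Cs^2S(x,s)\le CsL\,S(x,L)=C .
\]

Averaging $U_\HH\le2V$ over $\partial B(x,s)$ gives
\begin{equation}\label{eq:average}
 \int\frac{\rho_\HH(y)}{\max(|x-y|,s)}\,dy\le4S(x,s).
\end{equation}
In particular, $\int_{B(x,s)}\rho_\HH\le4sS(x,s)$. Lemma~\ref{lem:local} now shows that
\[
 \rho_\HH\le CS(x,s)/s^2\qquad\text{on }B(x,s/2).
\]
Together with \eqref{eq:average}, this also gives $U_\HH(x)\le CS(x,s)$.

It remains to estimate $S(x,s)$ and $s$. By Lemma~\ref{lem:weight},
\[
 S(x,s)\le S(x,L/\Lambda)\le\Lambda S(x,L)\le\frac{2\Lambda}g,\qquad
 3\Lambda s\ge d+L\ge\frac{\Lambda^3}{S(x,L)}\ge\frac{\Lambda^3g}2 .
\]
Both assertions follow.
\end{proof}

\subsection{The comparison}
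Let $N=N_c$, and let $\Psi$ be a normalized real ground state of $H_N$. We denote by $\rho_\Psi$ its one-body density, of mass $N$, and by $\langle\cdot\rangle$ the expectation with respect to $\Psi^2$. Put
\[
 \mathcal R=\sum_{i\ne k}\frac{g(x_i)}{|x_i-x_k|},
\]
where the sum is over ordered pairs. Neither removing nor adding an electron lowers the energy, and each of these facts gives one inequality.

\begin{lemma}\label{lem:two}
We have
\begin{align}
 \langle\mathcal R\rangle&\le Q(\rho_\Psi,\rho_\HH)+2N/\Lambda,\label{eq:remove}\\
 Q(\rho_\HH,\rho_\HH)&\le Q(\rho_\HH,\rho_\Psi)+2N_\HH/\Lambda.\label{eq:add}
\end{align}
\end{lemma}
\begin{proof}
Let $f=\sqrt{\min(g,n)}$. This is a bounded Lipschitz function with $|\nabla f|^2\le2/\Lambda$. By monotone convergence, it suffices to prove both inequalities with $f^2$ in place of $g$.

We split off the $i$-th electron from $H_N$. Lemma~\ref{lem:manybody} and the bound $-\Delta-V\ge-U_\HH$ from Lemma~\ref{lem:hartree} show that
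\[
 H_N-E_N\ge\sum_{k\ne i}\frac1{|x_i-x_k|}-U_\HH(x_i)
\]
as forms on $H^1(\R^{3N})$. On the function $f(x_i)\Psi$, the left side takes the value $\langle|\nabla f(x_i)|^2\rangle\le2/\Lambda$, because $H_N\Psi=E_N\Psi$. Summing over $i$ gives \eqref{eq:remove}.

By the maximality of $N_c$ and Lemma~\ref{lem:manybody}, we have $H_{N+1}\ge E_{N+1}=E_N$ without any symmetry restriction. Testing this on products $\Psi\otimes v$ gives
\[
 -\Delta-V+U_{\rho_\Psi}\ge0 .
\]
We evaluate this form on $v=f\psi_\HH$ and use the Hartree equation. The result is
\[
 0\le\int|\nabla f|^2\rho_\HH+\int f^2\rho_\HH\,(U_{\rho_\Psi}-U_\HH),
\]
which implies \eqref{eq:add}.
\end{proof}

Added together, these inequalities bound the weighted Coulomb energy of $\sum_i\delta_{x_i}-\rho_\HH$, with the self-energies omitted. To apply Lemma~\ref{lem:charge}, we smear the point charges, following Onsager \cite{Onsager}.

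\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
If $Z<8K$, then \eqref{eq:Lieb} and Theorem~\ref{thm:hartree} give
\[
 |N_c-N_\HH|\le2Z+K\le CK^{1/6}Z^{5/6}+K .
\]
We may therefore assume $\Lambda\ge2$. In this case $N+N_\HH\le CZ$.

Fix distinct points $x_1,\dots,x_N$. Put $g_i=g(x_i)$, $h_i=\Lambda g_i$ and $B_i=B(x_i,h_i)$, and let $\omega_i$ be the uniform probability density on $B_i$. By Lemmas~\ref{lem:weight} and~\ref{lem:apriori},
\[
 |g-g_i|\le\Lambda^{-2}g_i\quad\text{and}\quad\rho_\HH\le Ch_i^{-3}\qquad\text{on }B_i .
\]
Consequently,
\begin{equation}\label{eq:near}
 g_i\int_{B_i}\frac{\rho_\HH(y)}{|y-x_i|}\,dy\le\frac{Cg_i}{h_i}=\frac C\Lambda .
\end{equation}
By Newton's theorem, $U_{\omega_i}\le\min\bigl(|\cdot-x_i|^{-1},\frac3{2h_i}\bigr)$ everywhere, and $U_{\omega_i}=|\cdot-x_i|^{-1}$ outside $B_i$. Using also \eqref{eq:near} and $g_iU_\HH(x_i)\le C\Lambda$, we obtain
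\begin{align*}
 Q(\omega_i,\omega_k)&\le(1+\Lambda^{-2})\frac{g_i}{|x_i-x_k|}\qquad(i\ne k),\\
 Q(\omega_i,\omega_i)&\le3/\Lambda,\\
 Q(\omega_i,\rho_\HH)&\ge(1-\Lambda^{-2})\,g_i\int\rho_\HH U_{\omega_i}\ge g_iU_\HH(x_i)-C/\Lambda,\\
 Q(\rho_\HH,\omega_i)&\ge\int\frac{g(y)\rho_\HH(y)}{|y-x_i|}\,dy-C/\Lambda .
\end{align*}

Lemma~\ref{lem:charge} applies to $\nu=\sum_i\omega_i-\rho_\HH$, because $gU_\HH$ and the $gU_{\omega_i}$ are bounded. We insert the four estimates and take the expectation. This gives
\[
 \frac{(N-N_\HH)^2}{4Z}\le(1+\Lambda^{-2})\langle\mathcal R\rangle-Q(\rho_\Psi,\rho_\HH)-Q(\rho_\HH,\rho_\Psi)+Q(\rho_\HH,\rho_\HH)+\frac{CN}\Lambda .
\]
By Lemma~\ref{lem:apriori}, $Q(\rho_\HH,\rho_\HH)$ is finite and $Q(\rho_\Psi,\rho_\HH)\le C\Lambda N$. So \eqref{eq:remove} gives $\Lambda^{-2}\langle\mathcal R\rangle\le CN/\Lambda$. Lemma~\ref{lem:two} bounds the remaining terms, and we arrive at
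\[
 (N-N_\HH)^2\le\frac{CZ(N+N_\HH)}\Lambda\le\frac{CZ^2}\Lambda=CK^{1/3}Z^{5/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:hartree} and~\ref{thm:comparison} give
\[
 N_c\le1.494\,Z+CK^{1/6}Z^{5/6}+K .
\]
By Young's inequality, the middle term is at most $0.006\,Z+CK$, with a new universal constant $C$.
\end{proof}

\end{document}
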